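# Inverse powers of elementary symmetric polynomials of degree 3 and n−2

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A smooth function $f$ on the open orthant $\mathbb R_{>0}^n$ is *completely monotone* if $(-\partial)^\kappa f\ge0$ for all $\kappa\in\mathbb N^n$. For a polynomial $P$ which is positive on the orthant put
$$\mathcal A(P):=\{\beta>0\mid P^{-\beta}\text{ is completely monotone}\}.$$
We call the elements of $\mathcal A(P)$ *admissible*. Let $E_{m,n}$ be the elementary symmetric polynomial of degree $m$ in $n$ variables. Scott and Sokal [SS, Conjecture 1.11] conjectured that
$$\mathcal A(E_{m,n})=\Big[\frac{n-m}2,\infty\Big)\qquad\text{for }2\le m<n.\tag{1.1}$$

This paper does not prove (1.1). It proves explicit upper bounds for the threshold in the family $m=n-2$, and it reduces the case $m=3$ to a single exponent.

The known results are as follows. The case $m=n-1$ goes back to Szegő [Sz], and the case $(m,n)=(2,4)$ is the Lewy–Askey problem [AG]. Scott and Sokal proved (1.1) for $m=2$ and for $m=n-1$. Kozhasov, Michałek and Sturmfels [KMS] showed that no exponent below $(n-m)/2$ is admissible and that all sufficiently large exponents are. Wei [We] studies admissible exponents of arbitrary hyperbolic polynomials and records that the exact threshold for $E_{m,n}$ is still open.

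Our first result concerns all *stable* polynomials of the relevant shape, that is, those without zeros in $\{\operatorname{Re}x_i>0\text{ for all }i\}$.

**1.1. Theorem.** *Let $n\ge3$ and let $P$ be a homogeneous multiaffine stable polynomial of degree $n-2$ in $n$ variables which is positive on the orthant. Then every real $\beta\ge(n-2)/2$ is admissible. In particular, this holds for $P=E_{n-2,n}$.*

A finer statement, in which $n$ is replaced by the rank of an associated quadratic form, is Theorem 4.1. For $n=4$ the bound is sharp.

In general, admissible exponents need not form an interval. For determinants they form the Gindikin–Wallach set, which has isolated points [FK]. Our second result excludes this for the cubics.

**1.2. Theorem.** *For every $n\ge4$ there is $\beta_n\ge(n-3)/2$ with $\mathcal A(E_{3,n})=[\beta_n,\infty)$. Hence (1.1) holds for $m=3$ if and only if the single exponent $(n-3)/2$ is admissible.*

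Together with a Pfaffian formula for $E_{3,6}$, the two theorems give the following ranges. The table contains all cases with $n\le6$ which are not covered by [SS].

| polynomial | conjectured threshold | proved admissible here |
|---|---|---|
| $E_{3,5}$ | $1$ | $[3/2,\infty)$ |
| $E_{3,6}$ | $3/2$ | $[2,\infty)$ |
| $E_{4,6}$ | $1$ | $[2,\infty)$ |
| $E_{n-2,n}$ | $1$ | $[(n-2)/2,\infty)$ |

To my knowledge these ranges are not in the literature. A gap remains in every row; in the first two it has length $1/2$.

Now we describe the method. Inverting the variables turns a form of degree $n-2$ into a quadratic form of Lorentzian signature. For this quadratic form we remove one variable at a time. Each removal is a Gaussian integral followed by a Gamma integral, and it preserves a suitable class of completely monotone functions (section 3). Theorem 1.1 follows by counting the Gaussian variables (section 4). For Theorem 1.2 we remove two variables at once and apply Sonine's integral (section 5).

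Several ingredients are not new. Gaussian integrals for determinants over $\mathbb R$, $\mathbb C$ and $\mathbb H$ are the basic tool of [SS]. The removal of a variable in which $P$ is affine is used in [KMS, section 6]. Replacing a Gaussian vector of non-integral dimension by finitely many coordinates and one Gamma variable is Bartlett's decomposition; compare [Ed] and, for matrix cones, [Rö].

## 2. Preliminaries

By the Bernstein–Hausdorff–Widder theorem (see [BCR]), a function on $\mathbb R_{>0}^n$ is completely monotone if and only if it is the Laplace transform of a positive measure on $\mathbb R_{\ge0}^n$. Equivalently, all its iterated finite differences have the expected signs. Thus complete monotonicity is preserved by products, by finite pointwise limits, and by integration against a positive measure whenever the integral is finite. We use these facts without comment.

A *Minkowski space* is a real vector space $V$ with a symmetric bilinear form $\langle\,,\rangle$ of signature $(1,d)$, $d\ge1$. Put $q(M):=\frac12\langle M,M\rangle$ and let $\Omega$ be one of the two components of $\{q>0\}$. A vector $p$ is *null* if $q(p)=0$.

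Any two vectors of $\overline\Omega$ have a non-negative product. The product of a non-zero null vector $p$ with $W\in\overline\Omega$ vanishes only if $W$ is a multiple of $p$.

**2.1. Lemma.** *Let $P$ be as in Theorem 1.1. Then there are a Minkowski space $V$ and null vectors $p_1,\dots,p_n\in\overline\Omega$, spanning $V$, such that*
$$P(x)=x_1\cdots x_n\;q\Big(\sum_i\frac{p_i}{x_i}\Big).\tag{2.1}$$

*Proof:* Put $Q(u):=u_1\cdots u_nP(1/u_1,\dots,1/u_n)$. Then $Q=\sum_{i<j}c_{ij}u_iu_j$ is a stable quadratic form which is positive on the orthant. Let $C=(c_{ij})$ be its symmetric matrix, which has zero diagonal, and let $\mathbf 1=(1,\dots,1)$.

Suppose that $C$ has two positive eigenvalues. Then there is a real vector $\xi$ with $\mathbf 1^tC\xi=0$ and $Q(\xi)=Q(\mathbf 1)$. This gives $Q(\mathbf 1+i\xi)=0$, contradicting stability. So $C$ has exactly one positive eigenvalue. It has a negative one because its trace is zero.

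Hence $V:=\mathbb R^n/\ker C$ is a Minkowski space. Let $p_i$ be the image of the $i$-th basis vector. Then $q(\sum u_ip_i)=Q(u)$ and $q(p_i)=0$. The image of the orthant is a connected subset of $\{q>0\}$. We take for $\Omega$ the component containing it. ∎

**2.2. Lemma.** *Let $U\subseteq V$ be a subspace which meets $\Omega$. Then the orthogonal projection onto $U$ maps $\overline\Omega$ into $\overline\Omega\cap U$.*

*Proof:* The form is negative definite on $U^\perp$, so the projection does not decrease $q$. It also preserves the product with any vector of $U\cap\Omega$. ∎

## 3. Removing one variable

Let $V$ be a Minkowski space of dimension $d+1$ and let $p\in\overline\Omega$ be null. For $x>0$ and $M\in\Omega$ define
$$T_p(x,M):=\frac{xM+q(M)\,p}{x+\langle p,M\rangle}.\tag{3.1}$$

**3.1. Proposition.** *Let $W\in\overline\Omega$ and $\beta\ge d/2$. Then there is a positive measure $\nu$ on $\mathbb R_{\ge0}\times\overline\Omega$ such that*
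$$\big(x+\langle p,M\rangle\big)^{-\beta}\,e^{-\langle W,T_p(x,M)\rangle}=\int e^{-xy-\langle W',M\rangle}\,d\nu(y,W')\tag{3.2}$$
*for all $x>0$ and $M\in\Omega$.*

*If $d\ge2$ and $W$ is null, then the same holds for $\beta=(d-1)/2$. In that case $\nu$ can be chosen so that $W'$ is null $\nu$-almost everywhere.*

*Proof:* For $p=0$ the left-hand side is $x^{-\beta}e^{-\langle W,M\rangle}$ and the assertion is clear. So assume $p\ne0$.

First we choose a null vector $p'\in\overline\Omega$ with
$$\langle p,p'\rangle=1,\qquad W=\omega p+\omega'p',\qquad\omega,\omega'\ge0.$$
If $\omega':=\langle W,p\rangle$ is positive, take $\omega:=q(W)/\omega'$ and $p':=(W-\omega p)/\omega'$. Otherwise $W$ is a multiple of $p$, and any null vector $p'$ with $\langle p,p'\rangle=1$ will do.

Let $Z$ be the orthogonal complement of $p$ and $p'$. It has dimension $d-1$ and carries the Euclidean product $z\cdot z':=-\langle z,z'\rangle$. Write $M=bp+ap'+z$ with $z\in Z$. Then $\langle p,M\rangle=a$ and $q(M)=ab-\frac12|z|^2$. From (3.1) we obtain
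$$\langle W,T_p(x,M)\rangle=\omega\,\frac{xa}{x+a}+\omega'b-\frac{\omega'|z|^2}{2(x+a)}.\tag{3.3}$$

Now put $\varepsilon:=\beta-d/2$ and use the three integrals
$$\int_Ze^{-(x+a)|g|^2+\sqrt{2\omega'}\,g\cdot z}\,dg=\Big(\frac\pi{x+a}\Big)^{\frac{d-1}2}\exp\frac{\omega'|z|^2}{2(x+a)},\tag{3.4}$$
$$\int_{\mathbb R}e^{-xh^2-a(h+\sqrt\omega)^2}\,dh=\Big(\frac\pi{x+a}\Big)^{\frac12}\exp\Big(-\omega\,\frac{xa}{x+a}\Big),\tag{3.5}$$
$$\frac1{\Gamma(\varepsilon)}\int_0^\infty e^{-t(x+a)}\,t^{\varepsilon-1}dt=(x+a)^{-\varepsilon}.\tag{3.6}$$
For $\varepsilon=0$, the measure in (3.6) is the point mass at $t=0$.

By (3.3), the product of these integrals with $\pi^{-d/2}e^{-\omega'b}$ is the left-hand side of (3.2). The product of the exponential factors under the integral signs, together with $e^{-\omega'b}$, is $e^{-xy-\langle W',M\rangle}$, where
$$y:=|g|^2+h^2+t,\qquad W':=\big(|g|^2+(h+\sqrt\omega)^2+t\big)\,p+\omega'p'+\sqrt{2\omega'}\,g.$$
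We have
$$q(W')=\omega'\big((h+\sqrt\omega)^2+t\big)\ge0,$$
and the coefficients of $p$ and $p'$ in $W'$ are non-negative. Thus $W'\in\overline\Omega$, which proves the first assertion.

Finally, let $W$ be null and $\beta=(d-1)/2$. Then $\omega\omega'=0$.

If $\omega=0$, we use (3.4) alone. This amounts to putting $h=t=0$, and then $q(W')=0$.

If $\omega'=0$, we omit (3.4) and use (3.6) with $\varepsilon=\beta-\frac12\ge0$. Then $W'$ is a multiple of $p$. ∎

## 4. Forms of degree n−2

Let $P$ be as in Theorem 1.1, and let $V$ and $p_1,\dots,p_n$ be as in Lemma 2.1. Put $d:=\dim V-1$. Thus $d+1$ is the rank of the matrix $(c_{ij})$. The following statement contains Theorem 1.1.

**4.1. Theorem.** *Every $\beta\ge\frac12\min(d,n-2)$ is admissible for $P$. If $d\ge2$, then $\beta=(d-1)/2$ is admissible as well.*

*Proof:* The products $\langle p_i,p_j\rangle$ are non-negative and not all zero. After renumbering we may assume $c_{12}=\langle p_1,p_2\rangle>0$. For $2\le j\le n$ put
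$$N_j:=\sum_{i\le j}\frac{p_i}{x_i}\in\Omega,\qquad P_j:=x_1\cdots x_j\,q(N_j),\qquad M_j:=\frac{N_j}{q(N_j)}\in\Omega.$$
Then $P_n=P$ and $q(M_j)=1/q(N_j)$. Since $p_j$ is null,
$$q(N_j)=q(N_{j-1})\Big(1+\frac{\langle p_j,M_{j-1}\rangle}{x_j}\Big).$$
Therefore, for $j\ge3$,
$$P_j=P_{j-1}\cdot\big(x_j+\langle p_j,M_{j-1}\rangle\big),\qquad M_j=T_{p_j}(x_j,M_{j-1}).\tag{4.1}$$

Assume first that $\beta\ge\frac12\min(d,n-2)$. We claim that for $2\le j\le n-1$ and all $W\in\overline\Omega$ the function
$$f_{j,W}(x_1,\dots,x_j):=P_j^{-\beta}\,e^{-\langle W,M_j\rangle}\tag{4.2}$$
is completely monotone.

For $j=2$ we have $P_2=c_{12}$ and $M_2=(x_2p_1+x_1p_2)/c_{12}$. So $f_{2,W}$ is a positive constant times $e^{-\ell(x)}$, where $\ell$ is a linear form with non-negative coefficients.

Now let $3\le j\le n-1$ and let $V_j$ be the span of $p_1,\dots,p_j$. This is a Minkowski space of dimension $d_j+1$, where
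$$d_j\le\min(d,j-1)\le\min(d,n-2)\le2\beta.$$
Since $M_j\in V_j$, we may replace $W$ by its projection to $V_j$. By Lemma 2.2, this projection lies in $\overline\Omega$. We apply Proposition 3.1 in the space $V_j$. Together with (4.1) it yields
$$f_{j,W}=\int e^{-x_jy}\,f_{j-1,W'}\;d\nu(y,W').$$
The measure $\nu$ does not depend on $x$. So the claim follows by induction on $j$.

The last variable requires no Gaussian integral. By (4.1),
$$P^{-\beta}=\frac1{\Gamma(\beta)}\int_0^\infty e^{-x_ny}\,f_{n-1,\,yp_n}\;y^{\beta-1}dy.\tag{4.3}$$
Hence $P^{-\beta}$ is completely monotone.

For $\beta=(d-1)/2$ we prove the claim (4.2) only for null vectors $W$. The induction is the same, except that we work in $V$ throughout and use the second part of Proposition 3.1. This suffices because $yp_n$ in (4.3) is null. ∎

For $P=E_{n-2,n}$ we have $c_{ij}=1$ for all $i\ne j$. This matrix has one positive and $n-1$ negative eigenvalues. The polynomial is stable (see [COSW]), so Theorem 4.1 applies. Expanding at $x=\mathbf 1$, we obtain a statement of the kind considered by Szegő and by Askey and Gasper.

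**4.2. Corollary.** *For $n\ge3$ and every real $\beta\ge(n-2)/2$, the Taylor coefficients at the origin of*
$$\Big(\sum_{j=0}^{n-2}(-1)^j\binom{n-j}2E_{j,n}(z)\Big)^{-\beta}$$
*are non-negative.*

*Proof:* The sum equals $E_{n-2,n}(1-z_1,\dots,1-z_n)$. ∎

**Remark:** The first bound $d/2$ in Theorem 4.1 does not involve the number of variables. For $E_{n-2,n}$, however, $d=n-1$. This is why the method does not reach the conjectured threshold $1$.

## 5. Raising the exponent

Let $3\le m<n$ and write $x=(x_1,x_2,x')$ with $x'=(x_3,\dots,x_n)$. Abbreviate $e_j:=E_{j,n-2}(x')$, with $e_j=0$ for $j>n-2$. Put
$$L:=e_{m-2},\qquad\mu:=\frac{e_{m-1}}L,\qquad\Delta:=\mu^2-\frac{e_m}L.$$
On the orthant, Newton's inequalities give $0\le\Delta\le\mu^2$. Moreover,
$$E_{m,n}(x)=L\cdot\big((x_1+\mu)(x_2+\mu)-\Delta\big).\tag{5.1}$$
For $\beta>0$ and $y_1,y_2>0$ define
$$\Phi_\beta(y_1,y_2;x'):=L^{-\beta}\,e^{-(y_1+y_2)\mu}\,{}_0F_1(\beta;y_1y_2\Delta),$$
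where ${}_0F_1(\beta;z)=\sum_jz^j/\big(j!\,(\beta)_j\big)$.

**5.1. Lemma.** *The exponent $\beta$ is admissible for $E_{m,n}$ if and only if $x'\mapsto\Phi_\beta(y_1,y_2;x')$ is completely monotone for all $y_1,y_2>0$.*

*Proof:* Expand the power $-\beta$ of (5.1) as a binomial series in $\Delta$ and write each term as a Gamma integral. All terms are non-negative, so
$$E_{m,n}(x)^{-\beta}=\frac1{\Gamma(\beta)^2}\iint e^{-x_1y_1-x_2y_2}\,(y_1y_2)^{\beta-1}\,\Phi_\beta(y_1,y_2;x')\,dy_1\,dy_2.\tag{5.2}$$
This proves that the condition is sufficient.

Conversely, let $\beta$ be admissible and let $\kappa\in\mathbb N^{n-2}$. For $z\ge0$, every derivative of ${}_0F_1(\beta;z)$ is bounded by a polynomial in $z$ times $e^{2\sqrt z}$. We also have $2\sqrt{y_1y_2\Delta}\le(y_1+y_2)\mu$. Hence $(-\partial_{x'})^\kappa\Phi_\beta$ grows at most polynomially in $(y_1,y_2)$, locally uniformly in $x'$.

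So we may apply $(-\partial_{x'})^\kappa$ under the integral in (5.2). For fixed $x'$, the left-hand side becomes a completely monotone function of $(x_1,x_2)$. By uniqueness of the Laplace transform, the continuous function $(-\partial_{x'})^\kappa\Phi_\beta$ is non-negative. ∎

**5.2. Theorem.** *For $3\le m<n$,*
$$\mathcal A(E_{m,n})+\mathcal A(E_{m-2,n-2})\subseteq\mathcal A(E_{m,n}).$$

*Proof:* Let $\beta\in\mathcal A(E_{m,n})$ and $\varepsilon\in\mathcal A(E_{m-2,n-2})$. Comparing coefficients gives Sonine's formula
$${}_0F_1(\beta+\varepsilon;z)=\frac1{B(\beta,\varepsilon)}\int_0^1{}_0F_1(\beta;tz)\,t^{\beta-1}(1-t)^{\varepsilon-1}dt.$$
For $0<t<1$ let $y_1(t),y_2(t)$ be the two roots of
$$Y^2-(y_1+y_2)\,Y+t\,y_1y_2.$$
They are real and positive. Their sum is $y_1+y_2$ and their product is $t\,y_1y_2$. Therefore
$$\Phi_{\beta+\varepsilon}(y_1,y_2;x')=\frac{L^{-\varepsilon}}{B(\beta,\varepsilon)}\int_0^1\Phi_\beta\big(y_1(t),y_2(t);x'\big)\,t^{\beta-1}(1-t)^{\varepsilon-1}dt.$$
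The integral is completely monotone in $x'$ by Lemma 5.1, and $L^{-\varepsilon}$ is so by assumption. A second application of Lemma 5.1 finishes the proof. ∎

*Proof of Theorem 1.2:* Every $\varepsilon>0$ is admissible for the linear form $E_{1,n-2}$. So, by Theorem 5.2, the set $\mathcal A(E_{3,n})$ contains with each of its elements all larger real numbers. It is non-empty by [KMS, Theorem 6.4], and it is closed in $(0,\infty)$.

It remains to bound it from below. The limit of $x_n^{\beta}E_{3,n}^{-\beta}$ for $x_n\to\infty$ is $E_{2,n-1}^{-\beta}$. Hence
$$\mathcal A(E_{3,n})\subseteq\mathcal A(E_{2,n-1})=\Big[\frac{n-3}2,\infty\Big),$$
where the equality is the case $m=2$ of (1.1), proved in [SS]. ∎

## 6. The cubic in six variables

By Theorem 1.2, one admissible exponent yields a whole half-line. For $E_{3,6}$ such an exponent comes from a quaternionic determinant. We write this determinant as a Pfaffian, so that only complex matrices are needed.

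**6.1. Proposition.** *The exponent $2$ is admissible for $E_{3,6}$.*

*Proof:* Let $S_0$ be the circulant $5\times5$ matrix with first row $(0,1,i,-i,-1)$. It is skew-symmetric and its row sums vanish. Any two different rows of $S_0$ have Hermitian product $-1$. Thus
$$U:=\frac1{\sqrt5}\begin{pmatrix}0&\mathbf 1^t\\-\mathbf 1&S_0\end{pmatrix}$$
is skew-symmetric and unitary. All its off-diagonal entries have modulus $1/\sqrt5$.

Put $X:=\operatorname{diag}(x_1,\dots,x_6)$ and
$$R(x):=\frac{\operatorname{Pf}(XU+UX)}{\operatorname{Pf}(U)}.$$
Then
$$R(x)^2=\det(X+UXU^*).\tag{6.1}$$
The entries of $XU+UX$ are $(x_i+x_j)U_{ij}$. So $R$ is a multiaffine cubic form. For $|I|=3$, the coefficient of $\prod_{i\in I}x_i$ in $R$ is $\pm\det(U_{I,I^c})/\operatorname{Pf}(U)$.

The block $U_{I,I}$ is skew-symmetric of size $3$. Hence $U_{I,I}U_{I,I}^*$ has the eigenvalues $\frac35,\frac35,0$. Since $U$ is unitary,
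$$|\det U_{I,I^c}|^2=\det(1-U_{I,I}U_{I,I}^*)=\Big(\frac25\Big)^2.$$
So all coefficients of $R$ have modulus $\frac25$.

By (6.1), $R^2$ is positive on the orthant, and $R(\mathbf 1)=8$. Thus $R$ is positive on the orthant. Each coefficient of $R$ is a limit of values of $R$ at points of the orthant, hence non-negative. We conclude that $R=\frac25E_{3,6}$.

Finally, (6.1) gives
$$R(x)^{-2}=\pi^{-6}\int_{\mathbb C^6}\exp\Big(-\sum_ix_i\big(|g_i|^2+|(U^*g)_i|^2\big)\Big)\,dg,$$
which is completely monotone. ∎

Combining Theorems 1.1 and 1.2 with Proposition 6.1, we obtain the table of the introduction.

**6.2. Corollary.** *The thresholds of Theorem 1.2 satisfy $1\le\beta_5\le\frac32$ and $\frac32\le\beta_6\le2$. For $2\le m<n\le6$, every real $\beta\ge(n-2)/2$ is admissible for $E_{m,n}$.*

*Proof:* The upper bound for $\beta_5$ and the case $(m,n)=(4,6)$ follow from Theorem 1.1. The upper bound for $\beta_6$ is Proposition 6.1. All remaining cases have $m=2$ or $m=n-1$ and are in [SS]. ∎
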